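\documentclass[a4paper, 11pt, reqno]{amsart}
\usepackage{amssymb, amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand\trop{\mathbb{T}}
\newcommand\ft{\mathbb{FT}}
\newcommand\plac{\mathbb{P}}
\newcommand\bic{\mathcal{B}}
\DeclareMathOperator{\var}{var}

\begin{document}
\title[Tropical Matrix Identities in Higher Rank]{Tropical Matrix Identities and the Higher Rank Analogues of the Bicyclic Monoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Daviaud, Johnson and Kambites proved that the bicyclic monoid has the same semigroup identities as the monoid $UT_2(\trop)$ of upper triangular $2\times 2$ tropical matrices. We determine the form this theorem takes in every rank: the plactic monoid of rank $n$ (equivalently, its quotient generalising the bicyclic monoid) satisfies all identities of $UT_m(\trop)$ if and only if $m\geq\lfloor n^2/4\rfloor+1$. Sufficiency is due to Johnson and Kambites; the best known necessary condition was $m\geq n$. It follows that no plactic monoid of rank at least $4$ generates the same variety as any $UT_m(\trop)$. We also prove that every variety lying between those generated by the bicyclic monoid and by some $UT_m(\trop)$ has infinite axiomatic rank. This solves the finite basis problem for all the monoids $UT_n(\trop)$ and all plactic monoids of finite rank.
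\end{abstract}

\maketitle

\section{Introduction}

Matrices over the tropical semiring $\trop$ have become a standard tool for studying identities in infinite semigroups. The first example was the bicyclic monoid $\bic=\langle p,q\mid pq=1\rangle$. Izhakian and Margolis \cite{IM10} embedded it in the monoid $UT_2(\trop)$ of upper triangular $2\times2$ tropical matrices, and Daviaud, Johnson and Kambites \cite[Theorem 4.1]{DJK} went on to prove that the two monoids generate the same variety. One consequence is that $UT_2(\trop)$ has infinite axiomatic rank, a property which Shneerson \cite{Shn89} had established for $\bic$.

It is natural to ask what becomes of this theorem in higher dimensions. The bicyclic monoid is the case $n=2$ of the monoid $\bic_n$ obtained from the plactic monoid $\plac_n$ of rank $n$ by setting the column $n\cdots21$ equal to the identity element, and $\bic_n$ has the same identities as $\plac_n$ (see Section~\ref{sec_prelim}). Writing $\var S$ for the variety generated by $S$, Johnson and Kambites \cite{JK} proved that
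\begin{equation}\label{eq_JK}
\var UT_n(\trop)\ \subseteq\ \var\plac_n\ \subseteq\ \var UT_{\lfloor n^2/4\rfloor+1}(\trop),
\end{equation}
extending work in rank $3$ by Izhakian \cite{I19} and by Cain \textit{et al} \cite{Cain17}. The two bounds agree for $n\leq3$, and Johnson and Kambites asked whether they can be improved in general. Aird showed that the varieties $\var UT_n(\trop)$ are all distinct \cite{Aird21} and that the dimension on the left of \eqref{eq_JK} cannot be increased \cite{Aird23}. This left the least possible dimension on the right somewhere between $n$ and $\lfloor n^2/4\rfloor+1$. In particular, the question of whether $\var\plac_n=\var UT_n(\trop)$ is recorded in \cite{Aird23} as open for every $n\geq4$. More recently, Johnson and Malheiro \cite{JM} obtained such an equality for the grammic monoid, which is a quotient of $\plac_n$.

In Section~\ref{sec_identity} we construct an explicit identity which holds in $UT_{\lfloor n^2/4\rfloor}(\trop)$, and in Section~\ref{sec_plactic} we show that it fails in $\plac_n$. This gives our main result (Theorem~\ref{thm_main}): for all $n\geq2$ and $m\geq1$,
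$$\bic_n\textrm{ satisfies every identity of }UT_m(\trop)\quad\Longleftrightarrow\quad m\geq\lfloor n^2/4\rfloor+1,$$
and likewise for $\plac_n$. The new part is the implication from left to right. With it, every inclusion between a variety $\var\bic_n$ and a variety $\var UT_m(\trop)$ is decided, and the two are equal precisely when $m=n\leq3$.

The consequence for axiomatic rank, by contrast, persists in all dimensions. The absence of a finite identity basis was proved for $UT_2(\trop)$ by Chen, Hu, Luo and Sapir \cite{CHLS}, and for $UT_3(\trop)$ by Han, Zhang and Luo \cite{HZL}. The cases $n\geq4$ appear as open in the recent account of Hu, Luo and Volkov \cite[Table 1]{HLV}. (Jiao and Yue \cite{JY} treat the different problem in which identities may also involve addition.) In Section~\ref{sec_basis} we prove that \emph{every} variety between $\var\bic$ and some $\var UT_m(\trop)$ has infinite axiomatic rank (Theorem~\ref{thm_basis}). This applies to $UT_n(\trop)$, $\plac_n$ and $\bic_n$ for all $n\geq2$.

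Both proofs use a familiar device: one multiplies matrices with a common diagonal, and moves the loops of an optimal walk to its heaviest vertex. This goes back to Izhakian \cite{I14}; see also \cite{Aird23}. The new feature in Section~\ref{sec_identity} is that the significant factors are placed at geometrically increasing positions rather than periodically.

\section{Preliminaries}\label{sec_prelim}

\subsection{Semigroup identities}
We write $[n]$ for $\{1,\dots,n\}$ and $\Sigma^+$ for the free semigroup on an alphabet $\Sigma$. The \textit{content} of a word is the vector recording how often each letter occurs. All identities and varieties are those of semigroups, so $\var S\subseteq\var S'$ means that $S$ satisfies every identity of $S'$. A variety has \textit{infinite axiomatic rank} if there is no $r$ for which it can be defined by identities in at most $r$ variables. Such a variety has no finite basis.

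\subsection{Tropical matrices and walks}
The semiring $\trop$ is $\mathbb{R}\cup\{-\infty\}$ with maximum as its addition and $+$ as its multiplication. The monoid $UT_d(\trop)$ consists of the $d\times d$ matrices with $-\infty$ below the diagonal, and it embeds in $UT_{d+1}(\trop)$. The matrices whose other entries are all real form a subsemigroup $UT_d(\ft)$, which has the same identities as $UT_d(\trop)$ \cite[Corollary 2.3]{DJK}. We order matrices entrywise; multiplication preserves this order. Words with the same content are sent by any morphism into $UT_d(\trop)$ to matrices with the same diagonal.

Let $M_1,\dots,M_N\in UT_d(\ft)$. A \textit{walk} through these matrices is a sequence of \textit{vertices} $i_0\leq i_1\leq\dots\leq i_N$ in $[d]$. Its step at \textit{time} $t$ has weight $(M_t)_{i_{t-1},i_t}$, and the \textit{weight} of the walk is the sum of the weights of its steps. Thus $(M_1\cdots M_N)_{i,i'}$ is the greatest weight of a walk from $i$ to $i'$, and we call a walk attaining it \textit{optimal}. A step is a \textit{loop} if $i_{t-1}=i_t$, and otherwise a \textit{jump} of \textit{span} $i_t-i_{t-1}$. The spans in a walk sum to less than $d$, so there are fewer than $d$ jumps.

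\begin{lemma}\label{lem_pad}
If $X,Y\in UT_d(\ft)$ have the same diagonal then $Y^{2d+1}\leq Y^dXY^d$.
\end{lemma}
\begin{proof}
Take an optimal walk through $2d+1$ copies of $Y$, and move all its loops to a visited vertex whose diagonal entry is largest. The weight does not decrease. Fewer than $d$ steps precede the loops and fewer than $d$ follow them, so the step at time $d+1$ is a loop. Its weight is unchanged when the middle $Y$ is replaced by $X$.
\end{proof}

\subsection{Plactic monoids}
The \textit{plactic monoid} $\plac_n$ is generated by $[n]$ subject to the relations $bca=bac$ for $a<b\leq c$ and $cab=acb$ for $a\leq b<c$. Its elements correspond to semistandard Young tableaux over $[n]$. The element $\gamma=n\cdots21$ is central, and multiplication by $\gamma$ is injective, since it adjoins a full column to a tableau \cite{LS81}. For $n\geq2$ let $\bic_n$ be the quotient of $\plac_n$ in which $\gamma$ is identified with the identity element. When $n=2$ this relation implies the two plactic relations, so $\bic_2$ is the bicyclic monoid.

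\begin{lemma}\label{lem_quotient}
For $n\geq2$ we have $\var\bic_n=\var\plac_n$.
\end{lemma}
\begin{proof}
One inclusion holds because $\bic_n$ is a quotient of $\plac_n$. Suppose that $u=v$ holds in $\bic_n$. The number of $1$s minus the number of $2$s defines a morphism from $\bic_n$ onto $\mathbb{Z}$, so $u$ and $v$ have the same content. Their images $x,y$ under a morphism to $\plac_n$ therefore have the same length. Since $x$ and $y$ are identified in $\bic_n$ and $\gamma$ is central, $\gamma^ax=\gamma^by$ for some $a,b\geq0$. Comparing lengths gives $a=b$, and so $x=y$.
\end{proof}

We shall use a representation due to Johnson and Kambites. Fix $k\in[n]$ and let $\Omega$ be the set of $k$-element subsets of $[n]$. Write $P^i$ for the $i$th smallest element of $P\in\Omega$, and put $P\leq Q$ if $P^i\leq Q^i$ for all $i$. A word $w_1\cdots w_r$ over $[n]$ is \textit{readable from $P$ to $Q$} if there is a chain $P\leq R_1\leq\dots\leq R_r\leq Q$ in $\Omega$ with $w_i\in R_i$ for each $i$. For $P\leq Q$ let $\rho(w)_{P,Q}$ be the greatest length of a scattered subword of $w$ readable from $P$ to $Q$, and for $P\not\leq Q$ let $\rho(w)_{P,Q}=-\infty$.

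\begin{theorem}[{\cite[Section 2]{JK}}]\label{thm_rep}
The map $\rho$ induces a semigroup morphism from $\plac_n$ to the semigroup of $\Omega\times\Omega$ tropical matrices.
\end{theorem}

\section{An Identity in $UT_d(\trop)$}\label{sec_identity}

In this section and the next we fix integers $n\geq2$ and $1\leq k\leq n/2$, and put $d=k(n-k)$. We define an identity in $2n-1$ letters and prove that it holds in $UT_d(\trop)$.

For $j\in[k]$ set
$$\alpha_j=k+1-j,\qquad\beta_j=n-k+j,\qquad H_j=\{\alpha_j,\alpha_j+1,\dots,\beta_j-1\}.$$
Then $\emptyset\neq H_1\subset\dots\subset H_k=[n-1]$, and we write $H$ for $H_k$. Since $|H_j|=n-2k+2j-1$, we have
\begin{equation}\label{eq_sum}
|H_1|+\dots+|H_k|=d.
\end{equation}

The alphabet $\Sigma$ consists of a letter $z$ and two letters $p_c,q_c$ for each $c\in H$. Put
$$X_c=(q_cp_c)^d\,p_cq_c\,(q_cp_c)^d\qquad\textrm{and}\qquad Y_c=(q_cp_c)^{2d+1}.$$
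For $S\subseteq H$ we form a word $K(S)$ as follows. Let $c$ run through $H$ in the order
\begin{equation}\label{eq_order}
n-1,\ n-2,\ \dots,\ n-k+1,\qquad 1,\ 2,\ \dots,\ n-k,
\end{equation}
where the first list is empty if $k=1$. Write down $X_c$ if $c\in S$ and $Y_c$ if not, and finish with a single $z$. All the words $K(S)$ have the same content.

\begin{lemma}\label{lem_blocks}
Let $\phi:\Sigma^+\to UT_d(\ft)$ be a morphism, and write $M(S)=\phi(K(S))$.
\begin{itemize}
\item[(i)] The matrices $M(S)$ have a common diagonal, and $M(S)\leq M(S')$ whenever $S\subseteq S'$.
\item[(ii)] If $0<i'-i<|H_j|$ then $M(H)_{i,i'}=M(H\setminus\{c\})_{i,i'}$ for some $c\in H_j$.
\end{itemize}
\end{lemma}
\begin{proof}
Lemma~\ref{lem_pad} gives $\phi(Y_c)\leq\phi(X_c)$, and (i) follows. For (ii), take an optimal walk from $i$ to $i'$ through the factors $\phi(X_c)$ and $\phi(z)$ of $M(H)$. It has fewer than $|H_j|$ jumps, so its step at $\phi(X_c)$ is a loop for some $c\in H_j$. Replacing $X_c$ by $Y_c$ preserves the weight of this walk, so $M(H)_{i,i'}\leq M(H\setminus\{c\})_{i,i'}$. The reverse inequality comes from (i).
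\end{proof}

Next we single out certain positive integers, called \textit{slots}, and label each with a subset of $H$. The first $d^2+k$ slots are the numbers $3^id$ for $1\leq i\leq d^2+k$. In increasing order they are divided into \textit{stages} $1,\dots,k$. Stage $j$ consists of $d$ \textit{rounds} followed by one further slot $\tau_j$, called a \textit{gate}. Each round of stage $j$ has $|H_j|$ slots, labelled by the sets $H\setminus\{c\}$ for $c\in H_j$, and the gate is labelled $H$. By \eqref{eq_sum} this accounts for exactly $d^2+k$ slots. Put
$$L=\tau_k\qquad\textrm{and}\qquad N=3d^2L^2-1.$$
The remaining slots are the multiples of $L$ between $2L$ and $N$, all labelled $H$.

For $t\in[N]$ let $S_t$ be the label of $t$ if $t$ is a slot, and let $S_t=\emptyset$ otherwise. Our identity is $u=v$, where
\begin{equation}\label{eq_identity}
\begin{aligned}
u&=K(S_1)\cdots K(S_{L-1})\ K(H)\ K(S_{L+1})\cdots K(S_N),\\
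v&=K(S_1)\cdots K(S_{L-1})\ K(\emptyset)\ K(S_{L+1})\cdots K(S_N).
\end{aligned}
\end{equation}

To prove it we must reschedule the jumps of a walk so that none occurs at time $L$. The next lemma contains the combinatorics needed.

\begin{lemma}\label{lem_schedule}
Let $\ell_1,\dots,\ell_m$ be positive integers with sum less than $d$. For each $a\in[m]$ let $A_a$ be a set of slots such that
\begin{itemize}
\item[(a)] membership of $A_a$ depends only on the label of a slot, and every slot labelled $H$ lies in $A_a$; and
\item[(b)] if $\ell_a<|H_j|$ then $A_a$ meets every round of stage $j$.
\end{itemize}
Call $y=(y_1,\dots,y_m)$ a \emph{schedule} if $y_1<\dots<y_m$ and $y_a\in A_a$ for all $a$. Then no vertex of the convex hull of the schedules has a coordinate equal to $L$.
\end{lemma}
\begin{proof}
Note that $m<d$. For any schedule put $y_0=0$ and $y_{m+1}=N+1$, and refer to $y_{a+1}-y_a$ as \textit{gap $a$}. Up to an additive constant, every linear function on $\mathbb{R}^m$ has the form
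\begin{equation}\label{eq_F}
F(y)=\sum_{a=0}^m\mu_a(y_{a+1}-y_a)
\end{equation}
with $\mu_a\in\mathbb{R}$. Suppose for a contradiction that $y$ is a vertex with $y_b=L$, and choose $F$ so that $y$ is the only schedule maximising it. Adding the same number to every $\mu_a$ changes $F$ by a constant, so we may assume that
$$\max(\mu_b,\dots,\mu_m)=\mu_g=0,\qquad\textrm{where }b\leq g\leq m.$$

\medskip\noindent\textit{Step 1: the earliest placement.}
Put $x_0=0$, and for $a=1,\dots,b$ let $x_a$ be the least element of $A_a$ exceeding $x_{a-1}$. By induction $x_a$ exists and $x_a\leq y_a$. We claim that $x_b<L$.

Suppose instead that $x_b=L=\tau_k$. Every gate lies in every $A_a$, so the sequence cannot pass over a gate. Hence for each $j\in[k]$ there is an index $a$ with $x_a=\tau_j$. We show that $\ell_a\geq|H_j|$ for this index. If not, then $A_a$ meets the last round of stage $j$, and the minimality of $x_a$ forces $x_{a-1}$ to lie in that round. Now if $x_i$ is the first term lying in some round of stage $j$ other than the first round, then $A_i$ also meets the preceding round, by (a), so $x_{i-1}$ lies in the preceding round. Thus all $d$ rounds contain a term, which is impossible since $m<d$. So $\ell_a\geq|H_j|$. Summing over $j$ and using \eqref{eq_sum} gives $\ell_1+\dots+\ell_m\geq d$. This contradiction proves the claim.

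\medskip\noindent\textit{Step 2: moving left.}
Let $e\geq0$ be the largest index below $b$ with $x_e=y_e$. For $e\leq a<b$ put
$$s_a=(y_{a+1}-y_a)-(x_{a+1}-x_a).$$
Each of $y_a$ and $x_{a+1}$ is either $0$ or a slot smaller than $y_{a+1}\leq L$, and so is at most $y_{a+1}/3$. Hence $1\leq s_a\leq L$.

Define $y'$ by $y'_a=x_a$ for $e<a\leq b$, by $y'_a=y_a-L$ for $b<a\leq g$, and by $y'_a=y_a$ otherwise. Since $x_b<L$ and all multiples of $L$ in $[N]$ are labelled $H$, this is a schedule different from $y$. In passing from $y$ to $y'$, gap $a$ shrinks by $s_a$ for $e\leq a<b$. If $g>b$ then gap $b$ shrinks by $x_b$, and $\mu_b\leq0$. The only other gap to change is gap $g$, and $\mu_g=0$. Since $F(y')<F(y)$, we obtain
$$\sum_{a=e}^{b-1}\mu_as_a>0.$$
Choose $f$ with $e\leq f<b$ so that $\mu_f$ is the largest of $\mu_e,\dots,\mu_{b-1}$. Then $\mu_f>0$, and the bounds $1\leq s_a\leq L$ give
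\begin{equation}\label{eq_negative}
\sum_{a=e}^{b-1}\max(-\mu_a,0)\ \leq\ \sum_{a=e}^{b-1}\max(\mu_a,0)\,s_a\ \leq\ dL\mu_f.
\end{equation}

\medskip\noindent\textit{Step 3: moving right.}
Put $D=2dL^2$. Gaps $b,\dots,m$ of $y$ sum to $3d^2L^2-L>dD$, so one of them, say gap $h$, exceeds $D$. Define
$$y''_a=\begin{cases}
L+D-(b-a)L&\textrm{if }f<a<b,\\
y_a+D&\textrm{if }b\leq a\leq h,\\
y_a&\textrm{otherwise.}
\end{cases}$$
The altered coordinates are increasing multiples of $L$ lying strictly between $L$ and $y_{h+1}$, so $y''$ is a schedule. In passing from $y$ to $y''$, gap $f$ grows by at least $D-dL$. For $f<a<b$ gap $a$ becomes $L$, and so grows by an amount between $0$ and $L$. Gap $h$ shrinks, and $\mu_h\leq0$. No other gap changes. By \eqref{eq_negative},
$$F(y'')-F(y)\ \geq\ (D-dL)\mu_f-dL^2\mu_f\ >\ 0,$$
contrary to the choice of $F$.
\end{proof}

\begin{theorem}\label{thm_holds}
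The identity $u=v$ of \eqref{eq_identity} holds in $UT_d(\trop)$.
\end{theorem}
\begin{proof}
Let $\phi:\Sigma^+\to UT_d(\ft)$ be a morphism and write $M(S)=\phi(K(S))$. Lemma~\ref{lem_blocks}(i) gives $\phi(v)\leq\phi(u)$. For the reverse inequality, let $W$ be any walk through $M(S_1),\dots,M(S_N)$. It suffices to find a walk with the same endpoints, and at least the same weight, whose step at time $L$ is a loop. Indeed, such a walk keeps its weight when $M(S_L)$ is replaced by $M(\emptyset)$.

Let $J_1,\dots,J_m$ be the jumps which $W$ makes at slots, and let $\ell_1,\dots,\ell_m$ be their spans. We may assume $m\geq1$. If $J_a$ goes from $i$ to $i'$, let $A_a$ be the set of slots $t$ for which $M(S_t)_{i,i'}$ is at least the weight of $J_a$ in $W$. By Lemma~\ref{lem_blocks} these data satisfy the hypotheses of Lemma~\ref{lem_schedule}. The times of $J_1,\dots,J_m$ in $W$ form a schedule $y^W$.

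Removing $J_1,\dots,J_m$ cuts $W$ into sections numbered $0,\dots,m$. Let $\nu_a$ be the number of jumps in section $a$; these all take their weights from $M(\emptyset)$. Let $\mu_a$ be the largest entry of the common diagonal at a vertex of section $a$, endpoints included. Define $F$ by \eqref{eq_F}, and let $\kappa$ be the total weight of all the jumps of $W$ minus $\sum_a\mu_a(\nu_a+1)$. Section $a$ has $y^W_{a+1}-y^W_a-1-\nu_a$ loops, so $W$ has weight at most $\kappa+F(y^W)$.

By Lemma~\ref{lem_schedule} there is a schedule $y$ with $F(y)\geq F(y^W)$ and no coordinate equal to $L$. Form a new walk which makes each $J_a$ at time $y_a$. Immediately after time $y_a$ it makes the jumps of section $a$ until it reaches a vertex with diagonal entry $\mu_a$. It loops there, and makes the remaining jumps of the section immediately before time $y_{a+1}$. The slots, together with $0$ and $N+1$, are at mutual distance at least $d>\nu_a$. So there is room for these jumps, none of them falls at a slot, and they keep their weights. The new walk therefore has weight at least $\kappa+F(y)$, and its step at time $L$ is a loop.
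\end{proof}

\section{Plactic and Higher Rank Bicyclic Monoids}\label{sec_plactic}

In this section we falsify the identity \eqref{eq_identity} in $\plac_n$ and deduce the main theorem. We first pass to a limit in the representation $\rho$, which reduces the calculation to a game with counters.

Think of $P\in\Omega$ as a placement of $k$ counters on the sites $1,\dots,n$. For $c\in H$, \textit{move $c$} transfers a counter from site $c$ to site $c+1$; it is possible only if $c$ is occupied and $c+1$ is vacant. Let $E_c$ be the $\Omega\times\Omega$ matrix whose $(P,Q)$ entry is $0$ if $Q=P$ or $Q$ arises from $P$ by move $c$, and is $-\infty$ otherwise. For $S\subseteq H$ let $E(S)$ be the product of the $E_c$ with $c\in S$, taken in the order \eqref{eq_order}. In particular $E(\emptyset)$ is the tropical identity matrix $I$.

\begin{lemma}\label{lem_limit}
Let $\omega_1,\dots,\omega_n$ be positive integers, and let $Z$ be the diagonal matrix with $Z_{P,P}=\sum_{i\in P}\omega_i$. If $u=v$ holds in $\plac_n$, then the product
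\begin{equation}\label{eq_product}
E(S_1)\,Z\,E(S_2)\,Z\cdots E(S_N)\,Z
\end{equation}
is unchanged when $S_L$ is replaced by $\emptyset$.
\end{lemma}
\begin{proof}
For each positive integer $G$ define a morphism $\sigma_G:\Sigma^+\to\plac_n$ by
$$p_c\mapsto c^G(c-1)^G\cdots1^G,\quad q_c\mapsto n^G(n-1)^G\cdots(c+1)^G,\quad z\mapsto1^{\omega_1}\cdots n^{\omega_n}.$$
Write $\|P\|$ for the sum of the elements of $P$, and for $w\in\Sigma^+$ put
$$\psi_G(w)_{P,Q}=\rho(\sigma_G(w))_{P,Q}-G\,(\|Q\|-\|P\|).$$
The subtracted terms telescope in a matrix product, so $\psi_G$ is a morphism by Theorem~\ref{thm_rep}, and $\psi_G(u)=\psi_G(v)$. We claim that, entrywise as $G\to\infty$,
\begin{equation}\label{eq_limits}
\psi_G(z)\to Z,\qquad\psi_G(q_cp_c)-kG\to I,\qquad\psi_G(p_cq_c)-kG\to E_c,
\end{equation}
where $kG$ is subtracted from every entry.

The diagonal entries are correct for all $G$, since $\rho(w)_{P,P}$ counts the letters of $w$ lying in $P$. So suppose $P<Q$, in which case $\|Q\|-\|P\|\geq1$. The first limit holds because $\sigma_G(z)$ does not depend on $G$. For the others, observe that a word readable from $P$ to $Q$ splits into $k$ weakly increasing scattered subwords, the $i$th having its letters between $P^i$ and $Q^i$: sort the letters by their positions within the sets of the chain.

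The word $\sigma_G(q_cp_c)=n^G\cdots1^G$ has no weakly increasing scattered subword longer than $G$. Its $(P,Q)$ entry under $\rho$ is thus at most $kG$, which gives the second limit.

A weakly increasing scattered subword of $\sigma_G(p_cq_c)$ takes at most $G$ letters from each of $\sigma_G(p_c)$ and $\sigma_G(q_c)$. The $i$th subword can meet both only if $P^i\leq c<Q^i$. If $\nu$ indices $i$ satisfy this condition, then
$$\rho(\sigma_G(p_cq_c))_{P,Q}\leq(k+\nu)G.$$
Now $\nu\leq\|Q\|-\|P\|$, with equality only if $Q$ arises from $P$ by move $c$. In that case the bound $(k+1)G$ is attained, by taking the letters of $\sigma_G(p_c)$ lying in $P$ and those of $\sigma_G(q_c)$ lying in $Q$. This gives the third limit.

Both $u$ and $v$ are products of factors $z$, $q_cp_c$ and $p_cq_c$, with equally many two-letter factors. Subtract $kG$ for each two-letter factor from both sides of $\psi_G(u)=\psi_G(v)$. Since tropical matrix multiplication is continuous on $\mathbb{R}\cup\{-\infty\}$, the result follows from \eqref{eq_limits}.
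\end{proof}

\begin{proposition}\label{prop_fails}
The identity $u=v$ of \eqref{eq_identity} does not hold in $\plac_n$.
\end{proposition}
\begin{proof}
For $0\leq j\leq k$ put
$$P_j=\{1,\dots,k-j\}\cup\{n-k+1,\dots,n-k+j\}.$$
Making each move in $H_j$ once, in the order \eqref{eq_order}, transforms $P_{j-1}$ into $P_j$. Indeed, the top $j-1$ counters each advance by one site, and then the counter at $\alpha_j$ travels to $n-k+1$. The net effect is to vacate $\alpha_j$ and fill $\beta_j$.

A \textit{play} is a sequence $Q_0,\dots,Q_N$ in $\Omega$ from $P_0$ to $P_k$ in which each $Q_t$ arises from $Q_{t-1}$ by making some of the moves in $S_t$, each at most once, in the order \eqref{eq_order}. Its \textit{score} is $\sum_{t=1}^NZ_{Q_t,Q_t}$. The $(P_0,P_k)$ entry of \eqref{eq_product} is the greatest score of a play. The \textit{standard play} passes from $P_{j-1}$ to $P_j$ at time $\tau_j$, for each $j\in[k]$, and makes no other moves. We shall choose the $\omega_i$ so that it is the only play of greatest score. Replacing $S_L$ by $\emptyset$ excludes the standard play and creates no new plays, so it lowers the $(P_0,P_k)$ entry. Lemma~\ref{lem_limit} will then finish the proof.

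For $Q\in\Omega$ and $j\in[k]$ define
$$\chi_0(Q)=|Q\cap\{k+1,\dots,n-k\}|,\qquad\chi_j(Q)=|Q\cap\{\alpha_j\}|+1-|Q\cap\{\beta_j\}|.$$
These are affine functions, with integer coefficients, of the indicator vector of $Q$. Since $|Q|=k$ is fixed, we may choose positive integers $\omega_i$ such that
$$Z_{Q,Q}=\textrm{constant}-\sum_{j=0}^k(nT)^{k-j}\chi_j(Q),\qquad\textrm{where }T=N+1.$$
For a play put $C_j=\sum_{t=1}^N\chi_j(Q_t)$. This is an integer with $0\leq C_j<nT$, so maximising the score means minimising $(C_0,\dots,C_k)$ lexicographically.

Fix a play of greatest score, and put $\alpha_{k+1}=0$ and $\beta_{k+1}=n+1$. We prove by induction on $j\in[k+1]$ that it agrees with the standard play, at all times, on the sites strictly between $\alpha_j$ and $\beta_j$. The case $j=k+1$ is what we need. The standard play has $C_0=0$, hence so does ours, and this is the case $j=1$.

Assume the statement for some $j\leq k$. The two plays then have the same $C_0,\dots,C_{j-1}$, so our $C_j$ is at most that of the standard play, which is $2(\tau_j-1)$. Let $\delta_c(t)$ be the number of moves $c$ made at time $t$ by our play, minus the number made by the standard play. Agreement on a site $i$ at times $t-1$ and $t$ implies $\delta_{i-1}(t)=\delta_i(t)$. Thus $\delta_c(t)$ has the same value for all $c\in H_j$.

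Suppose that our play makes move $\alpha_j$ or move $\beta_j-1$ at a time $t<\tau_j$. The standard play makes neither move before $\tau_j$, so $\delta_c(t)=1$ for all $c\in H_j$. This has two consequences: $H_j\subseteq S_t$, and the standard play makes no move from $H_j$ at time $t$. Every slot in a round of the first $j$ stages has a label omitting an element of $H_j$, so the first consequence forces $t=\tau_i$ for some $i<j$. But at that time the standard play makes the moves in the non-empty set $H_i\subseteq H_j$, contradicting the second.

It follows that $\alpha_j$ stays occupied and $\beta_j$ stays vacant before time $\tau_j$, so $\chi_j(Q_t)=2$ for $t<\tau_j$. As $C_j\leq2(\tau_j-1)$, we must have $\chi_j(Q_t)=0$ for all $t\geq\tau_j$. Hence the two plays agree at $\alpha_j$ and $\beta_j$ too, completing the induction.
\end{proof}

\begin{example}
Take $n=4$ and $k=2$, so that $d=4$, $H_1=\{2\}$ and $H_2=H=\{1,2,3\}$. The labels of the eighteen slots up to $L$ are
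$$\bigl(\{1,3\}\bigr)^4,\quad H,\quad\bigl(\{2,3\},\{1,3\},\{1,2\}\bigr)^4,\quad H,$$
where exponents denote repetition. The standard play goes from $\{1,2\}$ to $\{1,3\}$ by one move at the first gate, and then to $\{3,4\}$ by three moves at the second. A walk in $UT_4(\ft)$ has total span at most $3$, so it cannot imitate both.
\end{example}

We can now determine all the inclusions between the two families of varieties. Part (ii) of the theorem and the sufficiency in part (i) are the results of \cite{JK,Aird23} described in the introduction.

\begin{theorem}\label{thm_main}
Let $n\geq2$ and $m\geq1$, and let $S$ be either $\bic_n$ or $\plac_n$.
\begin{itemize}
\item[(i)] $S$ satisfies every identity of $UT_m(\trop)$ if and only if $m\geq\lfloor n^2/4\rfloor+1$.
\item[(ii)] $UT_m(\trop)$ satisfies every identity of $S$ if and only if $m\leq n$.
\end{itemize}
In particular, $S$ and $UT_m(\trop)$ have the same identities if and only if $m=n\leq3$.
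\end{theorem}
\begin{proof}
By Lemma~\ref{lem_quotient} we may take $S=\plac_n$. Choose $k=\lfloor n/2\rfloor$, so that $d=\lfloor n^2/4\rfloor$. The identity \eqref{eq_identity} holds in $UT_m(\trop)$ for all $m\leq d$ by Theorem~\ref{thm_holds}, and fails in $\plac_n$ by Proposition~\ref{prop_fails}. This proves necessity in (i).

Sufficiency in both parts is \eqref{eq_JK}, proved in \cite[Sections 3 and 4]{JK}. Necessity in (ii) holds because $\plac_n$ satisfies an identity which fails in $UT_{n+1}(\trop)$ \cite[Section 4]{Aird23}. Finally, $\lfloor n^2/4\rfloor+1$ equals $n$ for $n=2,3$ and exceeds $n$ for $n\geq4$.
\end{proof}

Thus $\var\plac_4$ lies strictly between $\var UT_4(\trop)$ and $\var UT_5(\trop)$, while $\var\plac_n$ and $\var UT_m(\trop)$ are incomparable whenever $n<m\leq\lfloor n^2/4\rfloor$.

The theorem also restricts representations. For a finite partially ordered set $\Gamma$, let $\Gamma(\trop)$ be the semigroup of $\Gamma\times\Gamma$ tropical matrices whose $(i,j)$ entry is $-\infty$ unless $i\leq j$.

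\begin{corollary}
If $n\geq2$ and $\plac_n$ embeds in $\Gamma(\trop)$, then $\Gamma$ contains a chain of $\lfloor n^2/4\rfloor+1$ elements.
\end{corollary}
\begin{proof}
If a longest chain in $\Gamma$ has $m$ elements then $\var\Gamma(\trop)=\var UT_m(\trop)$ by \cite[Theorem 5.3]{DJK}. Now apply Theorem~\ref{thm_main}(i).
\end{proof}

The faithful representation constructed in \cite{JK} attains this bound, so its chain length is the least possible.

\section{The Finite Basis Problem}\label{sec_basis}

In this section $d\geq2$ is arbitrary. For each $r$ we find an identity of $UT_d(\trop)$ which cannot be derived even from all the $r$-variable identities of $\bic$. The general strategy, of exhibiting a word to which no such identity applies non-trivially, is well established; see for example \cite{CHLS,GSV}, the latter being our source for the notion of a sparse word. What is new is the identity, which we obtain from a random array.

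Call a letter \textit{linear} in a word if it occurs there exactly once. A word is \textit{sparse} if a linear letter lies between any two occurrences of the same letter. We make no claim of novelty for the following lemma.

\begin{lemma}\label{lem_sparse}
If $f$ is sparse and $\bic$ satisfies $f=g$, then $f$ and $g$ are the same word.
\end{lemma}
\begin{proof}
For a word $w$ and a letter $x$, let $V_x(w)$ be the set of contents of those prefixes of $w$ which are followed immediately by $x$. By \cite[Lemma 3.2 and Theorems 3.3 and 4.1]{DJK}, the words $f$ and $g$ have the same content, and every linear function has the same maximum on $V_x(f)$ as on $V_x(g)$. So these two sets have the same convex hull.

Consider any factorisation $f=f'xf''$ with $x$ a letter. Give weight $1$ to the linear letters of $f$ lying in $f'$, weight $-1$ to those lying in $f''$, and weight $0$ to all other letters. Since $f$ is sparse, $f'$ is strictly heavier than every other prefix followed by $x$. Its content is therefore a vertex of the common convex hull, and so belongs to $V_x(g)$. In particular $g$ has the letter $x$ in position $|f'|+1$. As $f$ and $g$ have equal length, they coincide.
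\end{proof}

We work with arrays of $0$s and $1$s having $s$ columns and $2ds+1$ rows. We divide the rows above the middle row into $d$ \textit{bands} of $s$ consecutive rows, and do the same below it.

\begin{lemma}\label{lem_array}
For all sufficiently large $s$ there is such an array with the following properties.
\begin{itemize}
\item[(A)] Given any band, and any prescription of at most $d$ entries of a $d\times s$ array, some $d$ consecutive rows of the band have the prescribed entries.
\item[(B)] No two rows agree in $\lceil\sqrt{s}\,\rceil$ consecutive columns.
\end{itemize}
\end{lemma}
\begin{proof}
Choose the entries independently and uniformly at random. There are at most $(2ds+1)^d$ prescriptions, and each band contains $\lfloor s/d\rfloor$ disjoint sets of $d$ consecutive rows. So (A) and (B) fail with probabilities at most
$$2d\,(2ds+1)^d\,(1-2^{-d})^{\lfloor s/d\rfloor}\qquad\textrm{and}\qquad(2ds+1)^2\,s\,2^{-\sqrt{s}}$$
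respectively. Both bounds tend to $0$ as $s\to\infty$.
\end{proof}

Fix such an array, and take letters $a_i,b_i$ for $i\in[s]$. Encode a row as a product of $s$ \textit{cells}, the $i$th being $a_ib_i$ if the entry in column $i$ is $0$, and $b_ia_i$ if it is $1$. Let $u_s$ be the concatenation of the encoded rows. Let $v_s$ be the word obtained in the same way after changing one entry of the middle row.

\begin{lemma}\label{lem_arrayidentity}
The identity $u_s=v_s$ holds in $UT_d(\trop)$.
\end{lemma}
\begin{proof}
Fix a morphism to $UT_d(\ft)$. The images of the rows have a common diagonal. Take an optimal walk through the images of the rows of either word. It suffices to make its middle step a loop without changing its endpoints or lowering its weight, since it then has the same weight for the other word.

Suppose that the middle step is a jump, and let $g$ be a visited vertex with largest diagonal entry. Assume first that the walk is at $g$ at some point after the middle step. There are fewer than $d$ jumps, so some band above the middle row contains none. Let $J_1,\dots,J_m$ be the jumps made after this band, up to and including the one arriving at $g$. The middle step is among them.

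If $J_a$ has span $\ell_a$, then its weight is that of a walk through the cells of its row with at most $\ell_a$ jumps. Changing a cell at which that walk loops does not affect its weight. So $J_a$ can be made, with no loss of weight, in any row which agrees with its present row in a certain set of at most $\ell_a$ columns. As $\ell_1+\dots+\ell_m<d$, property (A) supplies $m$ consecutive rows of our band in which $J_1,\dots,J_m$ can be made with no loss. Make them there, loop at $g$ until the time at which the original walk reached $g$, and continue as before. Every loop removed has been replaced by a loop at $g$, so the weight has not decreased, and the middle step is now a loop.

Otherwise the walk is at $g$ at some point before the middle step. The argument is then symmetrical: we wait at $g$, and postpone the intervening jumps to a band without jumps below the middle row.
\end{proof}

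\begin{lemma}\label{lem_preimage}
Fix $r$, and let $s$ be sufficiently large. Suppose that $f$ is a word in at most $r$ variables and that $\theta$ substitutes non-empty words for these variables. If $\theta(f)$ is a factor of $u_s$ then $f$ is sparse.
\end{lemma}
\begin{proof}
Put $\ell=\lceil\sqrt{s}\,\rceil$ and $\lambda=4\ell+2$, and take $s$ so large that $2\ell\leq s$ and $r\lambda<2s-1$.

We first show that no factor $w$ of length $\lambda$ occurs twice in $u_s$. Adjacent letters lie in the same cell exactly when they have the same subscript. So two occurrences of $w$ would begin at corresponding positions of different rows. But $w$ contains $2\ell$ consecutive complete cells, of which at least $\ell$ lie in a single row, and this contradicts (B).

Suppose that $f$ is not sparse. Choose a shortest factor $xf'x$ of $f$ in which $x$ is a variable and $f'$ contains no linear variable of $f$. By minimality the variables in $xf'$ are distinct. Each occurs at least twice in $f$, and so has image of length less than $\lambda$. The two copies of $\theta(x)$ therefore start at distance $|\theta(xf')|<r\lambda<2s-1$. This is impossible, because equal letters of $u_s$ are at distance at least $2s-1$.
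\end{proof}

\begin{theorem}\label{thm_basis}
Let $\mathbf{V}$ be a semigroup variety with $\var\bic\subseteq\mathbf{V}\subseteq\var UT_d(\trop)$ for some $d$. Then $\mathbf{V}$ has infinite axiomatic rank.
\end{theorem}
\begin{proof}
Suppose that $\mathbf{V}$ is defined by identities in at most $r$ variables, and take $s$ large enough for the preceding lemmas. The identity $u_s=v_s$ holds in $\mathbf{V}$ by Lemma~\ref{lem_arrayidentity}. By the completeness of equational logic, $u_s$ can be transformed into $v_s$ by repeatedly replacing a factor $\theta(f)$ with $\theta(g)$, where $f=g$ or $g=f$ is a defining identity and $\theta$ substitutes non-empty words for variables.

Consider any such replacement applied to $u_s$. The word $f$ is sparse by Lemma~\ref{lem_preimage}, and $f=g$ holds in $\bic$, so $f$ and $g$ coincide by Lemma~\ref{lem_sparse}. Hence no replacement alters $u_s$. This is a contradiction, since $u_s$ and $v_s$ are different words.
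\end{proof}

\begin{corollary}
For every $n\geq2$, each of $UT_n(\trop)$, $\plac_n$ and $\bic_n$ generates a variety of infinite axiomatic rank, and so has no finite basis of identities. The same holds for every subsemigroup of $UT_n(\trop)$ containing a copy of $\bic$.
\end{corollary}
\begin{proof}
Since $\bic$ embeds in $UT_2(\trop)$, Theorem~\ref{thm_basis} applies directly to $UT_n(\trop)$ and to the given subsemigroups. It applies to $\plac_n$ and $\bic_n$ by \eqref{eq_JK} and Lemma~\ref{lem_quotient}.
\end{proof}

All our identities depend on the fact that a walk through triangular matrices makes boundedly many jumps. The arguments therefore do not extend to the full tropical matrix monoids, whose finite basis problem we leave open.

\end{document}
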